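\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\PX}{\mathrm{PX}}
\newcommand{\DPX}{\overrightarrow{\mathrm{PX}}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[The Cayleyness of Praeger--Xu graphs]{On regular subgroups of wreath products and the Cayleyness of Praeger--Xu graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tetravalent Praeger--Xu graphs that are Cayley graphs were determined by Jajcay, Poto\v{c}nik and Wilson. We solve the same problem for the Praeger--Xu graphs $\PX(m,r,s)$ of valency $2m$, and for their directed versions, whenever $m$ is odd or at most one odd prime divides $\gcd(m,r)$. This covers all prime powers $m$. The graph is Cayley if and only if, for every prime power $p^k$ exactly dividing $m$, the polynomial $(t^r-1)^k$ has a divisor of degree $ks$ over $\F_p$. For arbitrary $m$ and $r$, the same condition characterises the Cayley graphs of soluble groups.

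We also settle a problem of Ding and Wu on the vertex-transitivity of generalised Praeger--Xu digraphs over a loopless base.
\end{abstract}

\maketitle

\section{Introduction}
Groups, graphs and digraphs are finite throughout. A digraph may have loops, and it is \emph{connected} if its underlying graph is. A permutation group is \emph{semiregular} if its point-stabilisers are trivial, and \emph{regular} if it is also transitive. A graph or digraph is \emph{Cayley} on a group $R$ if $R$ acts on it as a regular group of automorphisms.

Let $m\geq 2$, $r\geq 3$ and $1\leq s\leq r$ be integers and let $X$ be a set of size $m$. The \emph{Praeger--Xu digraph} $\DPX(m,r,s)$ has vertex set $\Z_r\times X^s$ and arcs
$$(i;x_0,\ldots,x_{s-1})\to(i+1;x_1,\ldots,x_{s}).$$
It is the direct product of a directed cycle and a de Bruijn digraph, and is also known as a spider-web digraph~\cite{GLN}. Its underlying graph is the \emph{Praeger--Xu graph} $\PX(m,r,s)$, of valency $2m$. These graphs arose in the study of arc-transitive graphs of twice prime valency~\cite{PX}. They have very large vertex-stabilisers, and for $m=2$ they are the main exceptions to the bounds in~\cite{PSV}. We are concerned with the following problem.

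\begin{problem}\label{problem:main}
Determine which Praeger--Xu graphs and digraphs are Cayley.
\end{problem}

For $m=2$, this was solved by Jajcay, Poto\v{c}nik and Wilson~\cite{JPW}, and their criterion was simplified by Barbieri, Grazian and Spiga~\cite{BGS}. For general $m$, it is well known that $\DPX(m,r,s)$ is Cayley when $s$ divides $r$. Ding and Wu~\cite[Problem~2]{DW} recently posed the Cayley problem for a larger family of digraphs, described below, of which the Praeger--Xu digraphs are the basic case. Our answer uses the following terminology.

\begin{definition}
The triple $(m,r,s)$ is \emph{admissible} if, for every prime power $p^k$ exactly dividing $m$, the polynomial $(t^r-1)^k$ has a divisor of degree $ks$ in $\F_p[t]$.
\end{definition}

This is easy to test. If $r=p^ar'$ with $p\nmid r'$, then each divisor $d$ of $r'$ contributes $kp^a\varphi(d)/\ord_d(p)$ irreducible factors of degree $\ord_d(p)$ to $(t^r-1)^k$. Here $\ord_d(p)$ is the multiplicative order of $p$ modulo $d$.

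\begin{theorem}\label{theo:main}
Suppose that $m$ is odd or that at most one odd prime divides $\gcd(m,r)$. Then the following are equivalent:
\begin{enumerate}
\item $\PX(m,r,s)$ is Cayley.
\item $\DPX(m,r,s)$ is Cayley.
\item $(m,r,s)$ is admissible.
\end{enumerate}
\end{theorem}

The hypothesis holds whenever $m$ or $r$ is a prime power. In particular, Problem~\ref{problem:main} is settled for all the graphs of twice prime valency.

\begin{corollary}\label{cor:prime}
Let $p$ be a prime. Then $\PX(p,r,s)$ is Cayley if and only if $t^r-1$ has a divisor of degree $s$ in $\F_p[t]$.
\end{corollary}

For $p=2$ this is the criterion of~\cite{BGS,JPW}. For composite $m$, the answer depends on the exponents of the primes dividing $m$. For example, Theorem~\ref{theo:main} shows that $\PX(m,5,2)$ is Cayley if and only if no prime congruent to $\pm2$ modulo $5$ divides $m$ exactly once.

With no hypothesis on $m$ and $r$, we prove the following.

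\begin{theorem}\label{theo:soluble}
The following are equivalent:
\begin{enumerate}
\item $\PX(m,r,s)$ is Cayley on a soluble group.
\item $\DPX(m,r,s)$ is Cayley on a metabelian group.
\item $(m,r,s)$ is admissible.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:main}. The regular groups that we construct come from linear shift registers, an idea that appears in~\cite{ES,JPW}. The main work is in the converse. When $m$ is prime, the elements of a regular group that preserve the coordinate in $\Z_r$ form a linear code. For composite $m$ they may form a nonabelian group, over which the regular group need not split. We recover the required polynomial from the eigenvalues of a suitable element on a Sylow subgroup.

Our arguments leave open one case of Problem~\ref{problem:main}.

\begin{quest}
Suppose that $m$ is even and that at least two odd primes divide $\gcd(m,r)$. Can $\PX(m,r,s)$ be Cayley on an insoluble group without $(m,r,s)$ being admissible?
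\end{quest}

We now turn to the generalised Praeger--Xu digraphs, in the form given in~\cite{DW}. Let $\Gamma$ be a digraph with vertex set $V$ in which every vertex has positive in-valency and out-valency. For $r\geq3$ and $s\geq1$, the digraph $\DPX(\Gamma,r,s)$ has vertex set $\Z_r\times V^s$ and arcs
$$(i;x_0,\ldots,x_{s-1})\to(i+1;x_1,\ldots,x_{s}),\qquad\textrm{where }x_0\to x_s\textrm{ in }\Gamma.$$
If $\Gamma$ is complete with a loop at every vertex, this is a Praeger--Xu digraph. Praeger~\cite{Praeger} used the construction, with $\Gamma$ a graph and $s$ dividing $r$, to obtain highly arc-transitive digraphs. Ding and Wu determined the automorphism group for all $r$ and $s$, assuming that $\Gamma\times\overrightarrow{K}_2$ is connected. (This digraph has vertex set $V\times\{0,1\}$ and an arc $(x,0)\to(y,1)$ for each arc $x\to y$ of $\Gamma$.) In~\cite[Problem~3]{DW}, they ask for a loopless $\Gamma$ and integers $s\nmid r$ such that $\DPX(\Gamma,r,s)$ is vertex-transitive.

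\begin{theorem}\label{theo:loops}
Suppose that $s\nmid r$ and that $\DPX(\Gamma,r,s)$ is connected and vertex-transitive. Then $\Gamma$ is regular, of valency $k$ say, and one of the following holds:
\begin{enumerate}
\item Some positive power of the adjacency matrix of $\Gamma$ has all its entries equal, and $\Gamma$ has exactly $k$ loops.
\item $s=2$ and $\Gamma$ is bipartite.
\end{enumerate}
The second case occurs for $\Gamma=K_{m,m}$ and every odd $r$.
\end{theorem}

Thus loopless examples exist, but none of them satisfies the connectivity assumption of~\cite{DW}.

\begin{corollary}\label{cor:loops}
Let $\Gamma$ be a loopless digraph with $\Gamma\times\overrightarrow{K}_2$ connected. If $\DPX(\Gamma,r,s)$ is vertex-transitive, and in particular if it is Cayley, then $s$ divides $r$.
\end{corollary}

These two results are proved in Section~\ref{sec:loops}.

\section{Wreath products and degrees of divisors}\label{sec:prelim}

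Let $\Omega=\Z_r\times X$ and, for $j\in\Z_r$, let $\Omega_j=\{j\}\times X$. Let $\mathrm D_r$ be the dihedral group of order $2r$ acting on $\Z_r$. The group $\Sym(X)\wr \mathrm D_r$ acts on $\Omega$ with blocks $\Omega_j$. We say that the vertex $(i;x_0,\ldots,x_{s-1})$ lies in \emph{layer} $i$, and we view it as the choice of the points
$$(i,x_0),\ (i+1,x_1),\ \ldots,\ (i+s-1,x_{s-1})$$
from $s$ consecutive blocks. In this way, $\Sym(X)\wr\mathrm D_r$ acts faithfully on $\PX(m,r,s)$. Elements inducing rotations of $\Z_r$ preserve the directions of the arcs, and elements inducing reflections reverse them.

By~\cite[Theorem~2.8]{Praeger} (see also~\cite[Section~3]{DW}), the automorphism group of $\DPX(m,r,s)$ is $\Sym(X)\wr\Z_r$. The undirected analogue goes back to~\cite{PX}. We include a proof for the range that we need.

\begin{lemma}\label{lemma:aut}
If $r\geq5$ and $s\geq2$, then the automorphism group of $\PX(m,r,s)$ is $\Sym(X)\wr\mathrm D_r$.
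\end{lemma}
\begin{proof}
As $r\geq 5$, every $4$-cycle has two forward arcs and two backward arcs. As $s\geq2$, a directed path of length two is determined by its ends. Hence the directions alternate along every $4$-cycle.

For fixed $i$ and $x_1,\ldots,x_{s-1}$, the arcs $(i;x_0,\ldots,x_{s-1})\to(i+1;x_1,\ldots,x_s)$ form a copy of $K_{m,m}$, directed from one side to the other. By the previous paragraph, two edges lie in a common $4$-cycle if and only if they lie in the same copy. An automorphism $g$ therefore permutes these copies, and on each copy it preserves all directions or reverses all of them. Every vertex lies in exactly two copies, as a source in one and a sink in the other, so $g$ behaves in the same way on both. By connectedness, $g$ preserves all directions or reverses all of them. After composing with a reflection if necessary, $g$ is an automorphism of $\DPX(m,r,s)$.
\end{proof}

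For the rest of this section, $p$ is a prime. Let $D(n,k)$ be the set of degrees of the divisors of $(t^n-1)^k$ in $\F_p[t]$. A finite multiset of roots of unity in $\overline{\F}_p$ is \emph{invariant} if it is preserved by the Frobenius map $\lambda\mapsto\lambda^p$. If $p\nmid n$, then $D(n,k)$ is the set of sizes of the invariant multisets of $n$th roots of unity with all multiplicities at most $k$.

Our first lemma on these sets shows that some primes dividing $r$ can be traded for a larger multiplicity.

\begin{lemma}\label{lemma:absorb}
Let $n$ be the product of those prime powers $q^a$ exactly dividing $r$ for which $q\neq p$ and $\ord_q(p)>k$. Then $D(n,kr/n)\subseteq D(r,k)$.
\end{lemma}
\begin{proof}
We remove the prime divisors of $r/n$ one at a time. We start with $p$, using $D(pr',\ell)=D(r',p\ell)$. It then suffices to show that
\begin{equation}\label{eq:absorb}
D(r',\ell q^a)\subseteq D(r'q^a,\ell)
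\end{equation}
whenever $q\neq p$ is a prime with $\ord_q(p)\leq\ell$ and $r'$ is coprime to $pq$.

We first show by induction on $a$ that $D(q^a,\ell)=\{0,\ldots,\ell q^a\}$. This is clear for $a=0$. For $a\geq1$, the irreducible factors of $(t^{q^a}-1)/(t^{q^{a-1}}-1)$ have degree
$$\ord_{q^a}(p)\leq q^{a-1}\ord_q(p)\leq \ell q^{a-1}.$$
By induction, $(t^{q^{a-1}}-1)^\ell$ has divisors of all degrees up to $\ell q^{a-1}$. Adjoining the remaining irreducible factors one at a time therefore leaves no gaps.

For each $j\in\{0,\ldots,\ell q^a\}$, we may thus fix an invariant multiset $Z_j$ of $q^a$th roots of unity, of size $j$ and with multiplicities at most $\ell$. Consider an invariant multiset of $r'$th roots of unity in which each $\mu$ has multiplicity $j(\mu)\leq\ell q^a$. The union of the multisets $\mu Z_{j(\mu)}$ is an invariant multiset of $r'q^a$th roots of unity. It has the same size, and its multiplicities are at most $\ell$. This proves~\eqref{eq:absorb}.
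\end{proof}

The second lemma deals with roots of unity whose order is too large at a single prime.

\begin{lemma}\label{lemma:excess}
Let $n=q^an'$, where $q$ is a prime, $p\nmid n$ and $q\nmid n'$. Let $\Lambda$ be an invariant multiset with multiplicities at most $\ell$. Suppose that the $q'$-part of every element of $\Lambda$ is an $n'$th root of unity, and that each such root is the $q'$-part of at most $\ell q^a$ elements of $\Lambda$, counted with multiplicity. Then $|\Lambda|\in D(n,\ell)$.
\end{lemma}
\begin{proof}
Let $O$ be a Frobenius orbit of $n'$th roots of unity, and let $e$ be the order of its elements. Let $\Lambda_O$ consist of the elements of $\Lambda$ with $q'$-part in $O$. Let $\Delta$ consist of the $n$th roots of unity with $q'$-part in $O$, each taken $\ell$ times. It suffices to find, for each $O$, an invariant submultiset of $\Delta$ of size $|\Lambda_O|$.

Write $\Lambda_O=\Lambda_0\cup\Lambda_1$, where $\Lambda_0$ consists of the $n$th roots of unity in $\Lambda_O$. By hypothesis, $\Lambda_0\subseteq\Delta$ and $|\Lambda_O|\leq\ell q^a|O|=|\Delta|$. Hence $|\Lambda_1|\leq|\Delta\setminus\Lambda_0|$.

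An element of order $eq^j$ has a Frobenius orbit of length $d_j=\ord_{eq^j}(p)$, and $d_j$ divides $d_{j+1}$. Thus $d_a$ divides $|\Lambda_1|$, while $\Delta\setminus\Lambda_0$ is a union of orbits with lengths among $d_0,\ldots,d_a$. Select these orbits one at a time, in order of non-increasing length. At each stage, the difference between $|\Lambda_1|$ and the total length selected is divisible by the next length, so at some stage it is zero. The orbits selected by then, together with $\Lambda_0$, form the required submultiset.
\end{proof}

Let $\alpha$ be an automorphism of a $p$-group $P$. Choose an $\alpha$-invariant subnormal series of $P$ with elementary abelian factors. The \emph{eigenvalues of $\alpha$ on $P$} are its eigenvalues in $\overline\F_p$ on these factors, counted with multiplicity. By the Jordan--H\"older Theorem, they do not depend on the series. They form an invariant multiset of size $\log_p|P|$. If $\alpha$ has order coprime to $p$ then, by coprime action, the eigenvalue $1$ has multiplicity $\log_p|C_P(\alpha)|$.

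\begin{lemma}\label{lemma:mult}
Let $\alpha$ be an automorphism of order coprime to $p$ of a $p$-group $P$. Suppose that $P$ has a subgroup $H$ of index $p^h$ with $\bigcap_i H^{\alpha^i}=1$. Then every eigenvalue of $\alpha$ on $P$ has multiplicity at most $h$.
\end{lemma}
\begin{proof}
Choose subgroups $P=M_0>M_1>\cdots>M_h=H$, each of index $p$ in the previous one, and let $L_j=\bigcap_iM_j^{\alpha^i}$. Then $L_0=P$ and $L_h=1$. For $1\leq j\leq h$, consider the homomorphism $f:L_{j-1}\to M_{j-1}/M_j\cong\F_p$. The kernels of the translates of $f$ under $\langle\alpha\rangle$ intersect in $L_j$. Hence $L_j\unlhd L_{j-1}$, the quotient $L_{j-1}/L_j$ is elementary abelian, and its dual is generated by $f$ as an $\F_p\langle\alpha\rangle$-module. As $\alpha$ has order coprime to $p$, it has no repeated eigenvalue on a cyclic module. So each of the $h$ factors contributes at most one to any multiplicity.
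\end{proof}

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:soluble}}\label{sec:main}

We begin with the construction of regular groups. The next lemma is a special case of Rosenbrock's structure theorem in control theory~\cite{Rosenbrock}. We give a direct proof.

\begin{lemma}\label{lemma:basis}
Let $F$ be a field and let $M$ be an $F[t]$-module of dimension $ks$ that is a direct sum of $k$ cyclic modules, some of which may be zero. Then there exist $u_1,\ldots,u_k\in M$ such that $\{u_jt^i\mid 1\leq j\leq k,\ 0\leq i<s\}$ is a basis of $M$.
\end{lemma}
\begin{proof}
By hypothesis, $M$ has a basis $\{u_jt^i\mid 1\leq j\leq k,\ 0\leq i<n_j\}$ for some $u_j\in M$ and some $n_j\geq0$ with sum $ks$. Choose such a basis with $\sum n_j^2$ minimal. If the $n_j$ are not all equal to $s$, then we may assume that $n_1\geq n_2+2$.

Let $w=u_1t^{n_1-1}$ and let $M'$ be the span of the other basis vectors. Choose $c\in\{0,1\}$ with $u_2t^{n_2}+cw\notin M'$, and let $u_2'=u_2+cu_1t^{n_1-n_2-1}$. For $i<n_2$, the difference $u_2't^i-u_2t^i$ is a multiple of some $u_1t^l$ with $l\leq n_1-2$. So we still have a basis of $M'$ after replacing $u_2$ by $u_2'$. Moreover, $u_2't^{n_2}=u_2t^{n_2}+cw\notin M'$. We may therefore replace $(u_2,n_1,n_2)$ by $(u_2',n_1-1,n_2+1)$, contradicting minimality.
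\end{proof}

\begin{proposition}\label{prop:suff}
If $(m,r,s)$ is admissible, then $\DPX(m,r,s)$ is Cayley on a metabelian group.
\end{proposition}
\begin{proof}
Let $p^k$ be a prime power exactly dividing $m$. A divisor of $(t^r-1)^k$ of degree $ks$ can be written as $f_1\cdots f_k$ with each $f_j$ dividing $t^r-1$. Let $M=\bigoplus_j\F_p[t]/(f_j)$, on which $t^r$ acts trivially, and take $u_1,\ldots,u_k$ as in Lemma~\ref{lemma:basis}. To each linear functional $v$ on $M$, associate the word
$$\big((v(u_1t^i),\ldots,v(u_kt^i))\big)_{i\in\Z_r}\in(\F_p^k)^{\Z_r}.$$
These words form a subgroup $C_p$ that is invariant under the cyclic shift. By the choice of the $u_j$, the group $C_p$ projects bijectively onto the coordinates $0,\ldots,s-1$, and hence onto any $s$ consecutive coordinates.

Identify $X$ with the abelian group $\prod_p\F_p^k$, and let $C=\prod_pC_p\leq X^{\Z_r}$. Let $c\in C$ act on $\Omega$ by $(j,x)\mapsto(j,x+c_j)$. Then $C$ is regular on each layer and is normalised by the rotation $\rho:(j,x)\mapsto(j+1,x)$. Thus $C\rtimes\langle\rho\rangle$ is a metabelian regular group of automorphisms of $\DPX(m,r,s)$.
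\end{proof}

We now work towards the converse, which we state as follows.

\begin{proposition}\label{prop:nec}
Let $R$ be a regular group of automorphisms of $\PX(m,r,s)$. If $R$ is soluble, or if at most one odd prime divides $\gcd(m,r)$, then $(m,r,s)$ is admissible.
\end{proposition}

If $r\leq4$ or $s\in\{1,r\}$, then $t^r-1$ has a monic divisor of degree $s$ in $\Z[t]$, and so $(m,r,s)$ is admissible. We therefore assume that $r\geq5$ and $2\leq s<r$.

By Lemma~\ref{lemma:aut}, we have $R\leq\Sym(X)\wr\mathrm D_r$. Let $T$ be the image of $R$ in $\mathrm D_r$ and let $K$ be the kernel of this map. As $R$ is transitive on the layers, one of the following holds:
\begin{equation}\label{eq:orders}
|T|=r\textrm{ and }|K|=m^s,\qquad\textrm{or}\qquad T=\mathrm D_r\textrm{ and }|K|=m^s/2.
\end{equation}
In both cases, $T$ contains every rotation of odd order.

Fix a prime power $p^k$ exactly dividing $m$. We must show that $ks\in D(r,k)$. Let $n$ be as in Lemma~\ref{lemma:absorb}, and note that $n$ is coprime to $2p$. Let $P$ be a Sylow $p$-subgroup of $K$. We refer to the case in which $p=2$ and $T=\mathrm D_r$ as the \emph{deficient case}. By~\eqref{eq:orders}, we have $|P|=p^{ks-1}$ in the deficient case and $|P|=p^{ks}$ otherwise.

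\begin{lemma}\label{lemma:theta}
There exists $\theta\in N_R(P)$ that induces a rotation of order $n$ and whose order is divisible only by primes dividing $n$. In the deficient case, $\theta$ can be chosen together with a $2$-element $\tau\in N_R(P)$ such that $\tau$ induces a reflection, $\tau$ stabilises a layer, $\theta^\tau=\theta^{-1}$ and $\tau^2\in C_P(\theta)$.
\end{lemma}
\begin{proof}
Let $N=N_R(P)$ and let $\pi$ be the set of primes dividing $n$. By the Frattini argument, $N$ maps onto $T$. For the first assertion, take the $\pi$-part of an element of $N$ inducing a rotation of order $n$.

Now suppose that we are in the deficient case. Let $O$ be the preimage in $N$ of the group of rotations of order dividing $n$. Then $O\unlhd N$ and $P$ is a normal Sylow $2$-subgroup of $O$. By the Schur--Zassenhaus Theorem, $P$ has a complement $U$ in $O$ and $N=PN_N(U)$. Hence $N_N(U)$ maps onto $\mathrm D_r$, and it contains a $2$-element $\tau$ that induces a reflection and stabilises a layer. Now $\tau^2$ is a $2$-element of $N_K(P)$, so $\tau^2\in P$ and $[\tau^2,U]\leq P\cap U=1$.

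Let $u\in U$ induce a rotation of order $n$. Then $u^{-1}u^\tau$ is inverted by $\tau$. It induces the same rotation as $u^{-2}$, which has order $n$ because $n$ is odd. Let $\theta$ be the $\pi$-part of $u^{-1}u^\tau$.
\end{proof}

We fix $\theta$, and in the deficient case $\tau$, as in Lemma~\ref{lemma:theta}.

\begin{lemma}\label{lemma:bound}
Let $\eta$ be a power of $\theta$, and let $c$ be the number of orbits of $\langle\eta\rangle$ on $\Z_r$. Then every eigenvalue of $\eta$ on $P$ has multiplicity at most $kc$. In the deficient case, the eigenvalue $1$ has multiplicity at most $kc-1$.
\end{lemma}
\begin{proof}
Let $j_1,\ldots,j_c$ represent the orbits of $\langle\eta\rangle$ on $\Z_r$. As $p^{k+1}\nmid m$, each block $\Omega_{j_i}$ contains a point whose $P$-orbit has length at most $p^k$. The stabiliser $H$ in $P$ of these $c$ points has index at most $p^{kc}$. The group $\bigcap_iH^{\eta^i}$ fixes a point of every block. It therefore fixes a vertex and is trivial. The first assertion now follows from Lemma~\ref{lemma:mult}.

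Suppose that we are in the deficient case. By Lemma~\ref{lemma:theta}, $E=C_P(\eta)\langle\tau\rangle$ is a $2$-group of order $2|C_P(\eta)|$. It normalises $\langle\eta\rangle$ and stabilises a layer. We must show that $|E|\leq2^{kc}$.

Let $\mathcal F$ be the family of subsets of $\Omega$ that are unions of $c$ orbits of $\langle\eta\rangle$, one above each orbit of $\langle\eta\rangle$ on $\Z_r$. For $F\in\mathcal F$, let
$$w(F)=\prod_{i=1}^c|F\cap\Omega_{j_i}|.$$
This does not depend on the representatives $j_i$, so $E$ acts on $\mathcal F$ and preserves $w$. Since $\sum_{F\in\mathcal F}w(F)=m^c$ is not divisible by $2^{kc+1}$, some $F\in\mathcal F$ has an $E$-orbit of length at most $2^{kc}$.

As $\eta$ has odd order, $|F\cap\Omega_j|$ is odd for every $j$. Hence the layer stabilised by $E$ has an odd number of vertices all of whose points lie in $F$. The stabiliser of $F$ in $E$ is a $2$-group permuting these vertices. It fixes one of them and is therefore trivial. Thus $|E|\leq 2^{kc}$.
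\end{proof}

The element $\theta^n$ lies in $K$, but it need not be trivial. The next lemma controls its action on $P$.

\begin{lemma}\label{lemma:central}
If $K$ is soluble, then $\theta^n$ centralises $P$.
\end{lemma}
\begin{proof}
Let $W=\{1,\ldots,s\}$ and choose a point $\omega_j\in\Omega_j$ for each $j\in W$. For $J\subseteq W$, let $K_J$ be the subgroup of $K$ fixing every $\omega_j$ with $j\in J$. Thus $K_\emptyset=K$ and $K_W=1$. Let $N$ be the intersection of the centralisers in $K$ of the chief factors of $K$ of $p$-power order. Let $q$ be a prime dividing $n$, so that $q$ is odd, $q\neq p$ and $\ord_q(p)>k$.

\smallskip
\noindent\textsc{Claim 1. }If $J\subset J'\subseteq W$ and $|J'|=|J|+1$, then $|K_J:K_{J'}|\in\{m,m/2\}$.
\smallskip

\noindent
By~\eqref{eq:orders}, $K$ has either one orbit or two orbits of equal length on $\prod_{j\in W}\Omega_j$. The projection onto $\prod_{j\in J}\Omega_j$ has fibres of equal size, so the same holds for this set. Hence $|K:K_J|\in\{m^{|J|},m^{|J|}/2\}$, and similarly for $J'$. Since $|K_J:K_{J'}|\leq m$, the claim follows.~$_\blacksquare$

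\smallskip
\noindent\textsc{Claim 2. }For $j\in W$, every $q$-element of $K_{W\setminus\{j\}}$ lies in $N$.
\smallskip

\noindent
Let $y$ be such an element and let $L/M$ be a chief factor of $K$ of $p$-power order. Choose sets $\emptyset=J_0\subset J_1\subset\cdots\subset J_s=W$ with $|J_i|=i$ and $J_{s-1}=W\setminus\{j\}$. Then $y\in K_{J_i}$ for $i<s$, while $K_{J_s}=1$. So the subspaces $V_i=(L\cap K_{J_i})M/M$ form a $y$-invariant chain from $L/M$ to $1$.

The index $|V_{i-1}:V_i|$ divides $|L\cap K_{J_{i-1}}:L\cap K_{J_i}|$. As $L\unlhd K$, this in turn divides $|K_{J_{i-1}}:K_{J_i}|$, which divides $m$ by Claim~1. Therefore $V_{i-1}/V_i$ has dimension at most $k$. Since $q$ does not divide $|\mathrm{GL}_k(p)|$, the element $y$ centralises every $V_{i-1}/V_i$. As $q\neq p$, it centralises $L/M$.~$_\blacksquare$

\smallskip
\noindent\textsc{Claim 3. }Every $q$-element of $K$ lies in $N$.
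\smallskip

\noindent
Let $m_q$ be the $q$-part of $m$ and let $j\in W$. By Claim~1, a Sylow $q$-subgroup $Q_j$ of $K_{W\setminus\{j\}}$ has order $m_q$. It is semiregular on $\Omega_j$, because $R$ is regular on the vertices. By Claim~2, we have $Q_j\leq N\cap K_{\{1,\ldots,j-1\}}$. Hence every orbit of the latter group on $\Omega_j$ has length divisible by $m_q$, and so $m_q$ divides
$$|N\cap K_{\{1,\ldots,j-1\}}:N\cap K_{\{1,\ldots,j\}}|.$$
Multiplying over $j$, we find that $m_q^s$ divides $|N|$. Thus the normal subgroup $N$ has index coprime to $q$ in $K$.~$_\blacksquare$
\smallskip

Claim~3 holds for every prime dividing $n$, so $\theta^n\in N$. Intersecting a chief series of $K$ with $P$ gives a $\theta^n$-invariant series of $P$. As $K$ is soluble, each nontrivial factor of this series embeds in a chief factor of $p$-power order, and is therefore centralised by $\theta^n$. Since $\theta^n$ has order coprime to $p$, it centralises $P$.
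\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:nec}$]
Let $\ell=kr/n$. By Lemma~\ref{lemma:absorb}, it suffices to show that $ks\in D(n,\ell)$. Let $\Lambda$ be the multiset of eigenvalues of $\theta$ on $P$, with one extra copy of $1$ added in the deficient case. Then $\Lambda$ is invariant and $|\Lambda|=ks$. As $\langle\theta\rangle$ has $r/n$ orbits on $\Z_r$, Lemma~\ref{lemma:bound} shows that all multiplicities in $\Lambda$ are at most $\ell$.

If $\theta^n$ centralises $P$, then $\Lambda$ consists of $n$th roots of unity and so $ks\in D(n,\ell)$. By Lemma~\ref{lemma:central}, this settles the case in which $R$ is soluble.

We may now assume that $\theta^n\neq1$ and that at most one odd prime divides $\gcd(m,r)$. Every prime dividing the order of $\theta^n$ divides both $|K|$ and $n$, and is thus an odd divisor of $\gcd(m,r)$. Hence $\theta^n$ is a $q$-element for some prime $q$ dividing $n$. Write $n=q^an'$ with $q\nmid n'$. Then $\theta$ has order $q^bn'$ for some $b\geq a$, so the $q'$-part of each $\lambda\in\Lambda$ is an $n'$th root of unity.

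The group generated by $\eta=\theta^{q^b}$ has $r/n'$ orbits on $\Z_r$. Applying Lemma~\ref{lemma:bound} to $\eta$, we see that at most $kr/n'=\ell q^a$ elements of $\Lambda$ have the same $q^b$th power. Equivalently, at most $\ell q^a$ of them have the same $q'$-part. Lemma~\ref{lemma:excess} now gives $ks\in D(n,\ell)$.
\end{proof}

Every automorphism of $\DPX(m,r,s)$ is an automorphism of $\PX(m,r,s)$. This gives the implication $(2)\Longrightarrow(1)$ in both theorems, and $(3)\Longrightarrow(2)$ is Proposition~\ref{prop:suff}. The implication $(1)\Longrightarrow(3)$ follows from Proposition~\ref{prop:nec}, once we have dealt with odd $m$ in Theorem~\ref{theo:main}. Here we may again assume that $r\geq5$ and $2\leq s<r$. Then $K$ has odd order by~\eqref{eq:orders}, so it is soluble by the Feit--Thompson Theorem~\cite{FT}. As $R/K\leq\mathrm D_r$, the group $R$ is soluble and Proposition~\ref{prop:nec} applies. Theorems~\ref{theo:main} and~\ref{theo:soluble} follow.

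\section{Proof of Theorem~\ref{theo:loops}}\label{sec:loops}

Let $\Sigma=\DPX(\Gamma,r,s)$ be connected and vertex-transitive, with $s\nmid r$. In particular, $s\geq2$. The vertex $(i;x_0,\ldots,x_{s-1})$ has the out-valency of $x_0$ and the in-valency of $x_{s-1}$, so $\Gamma$ is regular. In this section, $k$ denotes its valency and $A$ its adjacency matrix.

The vertices of $\Sigma$ with all entries in a given component of $\Gamma$ form a union of components of $\Sigma$. Hence $\Gamma$ is connected and, being regular, it is strongly connected. Let $h$ be its period, that is, the greatest common divisor of the lengths of its closed directed walks.

\begin{lemma}\label{lemma:period}
Either $h=1$, or $h=s=2$.
\end{lemma}
\begin{proof}
There is a surjection $\pi:V\to\Z_h$ with $\pi(y)=\pi(x)+1$ for every arc $x\to y$. Applying $\pi$ to each entry maps the vertex set of $\Sigma$ onto $\Z_h^s$. Along an arc of $\Sigma$, the image changes by the permutation
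$$\sigma:(a_0,\ldots,a_{s-1})\mapsto(a_1,\ldots,a_{s-1},a_0+1).$$
As $\Sigma$ is connected, $\sigma$ is a single cycle. Since $\sigma^{sh}=1$, we obtain $h^s\leq sh$. The lemma follows because $s\geq 2$.
\end{proof}

If $h=s=2$, then conclusion (2) of Theorem~\ref{theo:loops} holds. We therefore assume that $h=1$, so that all sufficiently large powers of $A$ have only positive entries. Choose a multiple $n$ of $r$ with $n\equiv r\pmod s$, and write $n=as+b$ with $0<b<s$. We take $n$ large enough that $a\geq1$ and that $A^a$ and $A^{a+1}$ are positive. Let $B=A^a$.

\begin{lemma}\label{lemma:constant}
All entries of $B$ are equal.
\end{lemma}
\begin{proof}
As $r$ divides $n$, the closed directed walks of length $n$ at $(i;x_0,\ldots,x_{s-1})$ correspond to the sequences $x_0,\ldots,x_{n+s-1}$ in which $x_j\to x_{j+s}$ for $0\leq j<n$ and $x_{n+j}=x_j$ for $0\leq j<s$. Splitting such a sequence into residue classes modulo $s$, we find that their number is
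\begin{equation}\label{eq:walks}
\prod_{j=0}^{s-b-1}A^a(x_{j+b},x_j)\prod_{j=s-b}^{s-1}A^{a+1}(x_{j+b-s},x_j).
\end{equation}
By vertex-transitivity, this positive number does not depend on $x_0,\ldots,x_{s-1}$.

Suppose first that $2b\neq s$. Then $B(x_b,x_0)$ is the only factor of~\eqref{eq:walks} that involves both $x_0$ and $x_b$. Fixing the other variables, we see that $B(x_b,x_0)$ is the product of a function of $x_b$ and a function of $x_0$. Since $B$ has constant row sums and constant column sums, both functions are constant.

Suppose next that $2b=s$. The only factors of~\eqref{eq:walks} that involve $x_0$ or $x_b$ are $B(x_b,x_0)$ and $A^{a+1}(x_0,x_b)$. So there exists $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
B(y,x)\sum_{z:\,x\to z}B(z,y)=\gamma\qquad\textrm{for all }x,y\in V.
\end{equation}
Let $S=\sum_{x,y}B(x,y)$ and $S'=\sum_{x,y}B(x,y)^{-1}$. Dividing~\eqref{eq:gamma} by $B(y,x)$ and summing over $x$ and $y$ gives $kS=\gamma S'$. On the other hand,~\eqref{eq:gamma} and the inequality between the arithmetic and harmonic means give
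\begin{equation}\label{eq:means}
\sum_{z:\,x\to z}\frac1{B(z,y)}\geq\frac{k^2}{\gamma}B(y,x).
\end{equation}
Summed over $x$ and $y$, the two sides of~\eqref{eq:means} become $kS'$ and $k^2S/\gamma$, which are equal. Hence equality holds in~\eqref{eq:means} for all $x$ and $y$, and so the $k$ terms of the sum in~\eqref{eq:gamma} are equal. In other words,
$$B(y,x)B(z,y)=\gamma/k\qquad\textrm{whenever }x\to z\textrm{ and }y\in V.$$
If also $y\to w$, then the same identity gives $B(z,y)B(w,z)=\gamma/k$. Thus $B(w,z)=B(y,x)$ whenever $x\to z$ and $y\to w$. Since there is a directed walk of length $a$ from every vertex of $\Gamma$ to every vertex, all entries of $B$ are equal.
\end{proof}

By Lemma~\ref{lemma:constant}, the matrix $A^a$ has rank one. Hence $k$ is a simple eigenvalue of $A$ and all other eigenvalues are $0$. The trace of $A$ is therefore $k$, and conclusion (1) holds.

It remains to check the example. Let $\Gamma=K_{m,m}$, with vertex set $X\times\Z_2$ and arcs $(x,\varepsilon)\to(y,\varepsilon+1)$, and let $s=2$. Along an arc of $\DPX(\Gamma,r,2)$, the two entries in $\Z_2$ change by $(\varepsilon_0,\varepsilon_1)\mapsto(\varepsilon_1,\varepsilon_0+1)$, which is a $4$-cycle on $\Z_2^2$. The entries in $X$ are shifted, and the new entry is arbitrary. If $r$ is odd, it follows that $\DPX(\Gamma,r,2)\cong\DPX(m,4r,2)$, which is connected and vertex-transitive. This completes the proof of Theorem~\ref{theo:loops}.

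Finally, let $\Gamma$ be as in Corollary~\ref{cor:loops}. Ding and Wu~\cite[Section~3]{DW} show that $\DPX(\Gamma,r,s)$ is connected whenever $\Gamma\times\overrightarrow K_2$ is connected. Conclusion (1) of Theorem~\ref{theo:loops} fails because $\Gamma$ is loopless. Conclusion (2) fails because $\Gamma\times\overrightarrow K_2$ is disconnected when $\Gamma$ is bipartite. So if $\DPX(\Gamma,r,s)$ is vertex-transitive, then $s$ divides $r$, which proves Corollary~\ref{cor:loops}.

\end{document}
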